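\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{main}{Main Theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}
\title{Conformal types of minimal surfaces in flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions $n$ for which every compact Riemann surface of genus $g$ is a
minimal surface in some flat $n$-torus. For $g\geq 6$ the condition is $n(n+1)/2\geq 6g-5$.
Below this bound almost no Riemann surface occurs, and almost no $d$-gonal one for any
$d\geq 3$. From the bound on, every Riemann surface has a conformal minimal embedding.
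We also find the exact bound for hyperelliptic surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:M\to\R^n/\Lambda$ be a conformal minimal immersion of a compact Riemann surface of
genus $g\geq 2$ into a flat torus. We call $f$ \emph{full} if its image lies in no translate
of a proper subtorus. Such maps are described by holomorphic differentials.

\begin{thm}[Weierstrass representation, {\cite[p.~884]{Me}}]
Up to translation, the conformal minimal immersions $M\to\R^n/\Lambda$ are the maps
\[f(p)=\Re\int_{p_0}^p(\omega_1,\dots,\omega_n)^T \mod \Lambda\]
given by holomorphic differentials such that
\begin{align}
&\omega_1,\dots,\omega_n\ \text{do not vanish simultaneously},\label{W1}\\
&\omega_1^2+\dots+\omega_n^2=0,\label{W2}\\
&\Re\int_c(\omega_1,\dots,\omega_n)^T\in\Lambda\quad\text{for all }c\in H_1(M,\Z).\label{W3}
\end{align}
\end{thm}

Without \eqref{W1} one obtains the conformal harmonic maps, which may be branched. The
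Abel--Jacobi map embeds any $M$ minimally in a torus of dimension $2g$, and every harmonic map
from $M$ to a flat torus factors through it \cite{NS}. So a full immersion has $n\leq 2g$, and
the basic question is which Riemann surfaces occur when $n<2g$.

For $n=3$, Meeks \cite{Me} showed that a hyperelliptic $M$ must have odd genus. Shoda
\cite{S2} asked about obstructions for $d$-sheeted covers of the sphere with $d>2$. He proved
that a trigonal $M$ must have $g\equiv1\pmod 3$, and he constructed trigonal examples in
$4$-tori \cite{S1,S2}. Pirola \cite{P} and Arezzo--Pirola \cite{AP} read \eqref{W3} as the
rationality of a point of a Grassmannian and obtained density theorems by letting the conformal
structure vary; see also Ejiri \cite{E}. The closest work with a \emph{fixed} conformal
structure is that of Arezzo--Micallef \cite{AM}, who deform holomorphic curves in complex tori
into non-holomorphic minimal surfaces. If $\Jac(M)$ is simple, this takes place in dimension
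$2g$. To our knowledge, no smaller dimension was known to suffice for all $M$. By contrast, every
compact Riemann surface is a minimal surface in $S^4$ \cite{Br}.

We find the exact dimension that is needed. Put
\[D(g,n)=\frac{n(n+1)}2-\max(n-g,0)^2 .\]
This increases with $n$ for $n\leq 2g$, up to $D(g,2g)=g(g+1)$. Let $\nu(g)$ be the least $n$
such that $D(g,n)>6g-6$ or $n=2g$. Explicitly,
\[\nu(2)=4,\quad \nu(3)=6,\quad \nu(4)=7,\quad \nu(5)=8,\quad
\nu(g)=\left\lceil\frac{\sqrt{48g-39}-1}{2}\right\rceil\ \ (g\geq6).\]
Thus $\nu(10)=10$, $\nu(100)=34$ and $\nu(g)\sim\sqrt{12g}$. Define $\nu_2(g)\sim\sqrt{8g}$ in
the same way, with $4g-2$ in place of $6g-6$.

We begin with an obstruction. Let $\mathcal M_{g,d}$ be the locus of Riemann surfaces that cover
the sphere with at most $d$ sheets. It is an irreducible subvariety of the moduli space, and it is
the whole moduli space for $d\geq g/2+1$.

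\begin{main}
For each $d\geq3$, almost every $M\in\mathcal M_{g,d}$ has no non-constant conformal harmonic
map into any flat torus of dimension less than $\nu(g)$. In particular this holds for almost
every Riemann surface of genus $g$. For $d=2$ the same is true with $\nu_2(g)$ in place of
$\nu(g)$.
\end{main}

Here ``almost every'' is meant both in measure and in Baire category. From dimension $\nu(g)$
on, there is no obstruction at all.

\begin{main}
Let $\nu(g)\leq n\leq 2g$. Every compact Riemann surface of genus $g$ has a full conformal minimal
embedding into some flat $n$-torus. Every hyperelliptic one has a full conformal minimal
immersion into some flat $n$-torus whenever $\nu_2(g)\leq n\leq 2g$.
\end{main}

For most surfaces more is true. Call $M$ \emph{exceptional} if it is a double cover of a Riemann
surface of genus $\gamma\geq0$ with $g\geq5\gamma+3$.

\begin{main}
Suppose that $M$ is not exceptional, $g\geq4$ and $\nu(g)\leq n\leq2g$. The solutions of
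\eqref{W2} on $M$ form an irreducible variety of dimension $ng-3g+3$, and the Weierstrass data of
full minimal embeddings into flat tori are dense in it. Some of these embeddings are stable and are
not holomorphic for any orthogonal complex structure on the torus.
\end{main}

\begin{rem}
The existence of stable non-holomorphic examples with $n=2g$ is due to Arezzo--Micallef
\cite{AM}. By Main Theorem~1, our range of $n$ is the largest possible. We do not describe the
null set of Riemann surfaces that occur below $\nu(g)$.
\end{rem}

The bound has a simple origin. Any $n$ integral cohomology classes define a harmonic map
$M\to\R^n/\Z^n$. That it is conformal for a flat metric $Q$ amounts to $6g-6$ real linear equations
in the $n(n+1)/2$ entries of $Q$. One has to control the rank of these equations and find a
\emph{positive definite} solution, on every $M$. The main tool is Proposition~\ref{rank}: unless $M$
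is exceptional, its infinitesimal deformations of rank $r$ depend on at most $3r$ parameters. The
case $r=0$ is Max Noether's theorem. Rank one was studied by Griffiths \cite{Gr}, and ranks below the
Clifford index in \cite{Gi,CFP}; we need all ranks on all curves. Section~2 proves this estimate,
Section~3 proves Main Theorem~1, and Section~4 proves Main Theorems~2 and~3.

\section{The variety of Weierstrass data}

This section contains the dimension estimates used in the rest of the paper. Dimensions are complex
unless stated otherwise, and \cite{ACGH} is our reference for curves. We write $K$ for the
canonical bundle, $UW\subset H^0(2K)$ for the span of the products of two subspaces
$U,W\subset H^0(K)$, and
\[c_n(k)=kn-\frac{k(k-1)}2 .\]
For $k\leq n$ this is the dimension of the set of symmetric $n\times n$ matrices of rank $k$.

\subsection{Ranks of infinitesimal deformations}

Consider subspaces $H\subset H^0(K)$ and $R\subset H^0(2K)$ with $H^2\subset R$. Put
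$h=\dim H\geq2$ and $\rho=\dim R$. Each $\mu\in R^*$ gives a symmetric form $\mu(\alpha\beta)$ on
$H$. Let $W_\mu$ be its radical, and let $Z_r\subset R^*$ be the set where its rank is exactly $r$.
A sum of evaluations at $h$ general points has rank $h$. Hence $\dim Z_r\leq\rho-1$ for $r<h$.

For $s\in\{2,3\}$ we say that $(H,R)$ has \emph{type $s$} if
\[\rho\leq c_h(s)\qquad\text{and}\qquad \dim Z_r\leq sr\ \text{ for all }r\geq0 .\]
Here $c_h(2)=2h-1$ and $c_h(3)=3h-3$. The condition for $r=0$ says that $H^2=R$.

If $b_\tau$ is a smooth family of bilinear pairings of constant rank, then $\dot b_0(w,u)=0$ for
$w$ in the left radical and $u$ in the right radical of $b_0$. To see this, extend $w$ to a smooth
family $w_\tau$ in the left radicals and differentiate $b_\tau(w_\tau,u)=0$. In particular,
\begin{equation}\label{tangent}
\dim\{\mu\in Z_r\mid \dim W_\mu^2\geq a\}\leq\rho-a .
\end{equation}

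Let $W\subset H^0(K)$ have dimension $m\geq2$ and base divisor $B$. The map $M\to\C P^{m-1}$ given
by $W$ factors through a covering $\pi:M\to\Gamma$ of the normalization of its image. Let $e$ be the
degree of $\pi$ and $\gamma$ the genus of $\Gamma$. Then $K=\pi^*L+B$ and $W=s_B\,\pi^*W'$, where
$s_B$ is a section with divisor $B$, and $W'\subset H^0(\Gamma,L)$ is base-point-free and
birational. Put $d=\deg L$.

\begin{lem}\label{cast}
We have $\dim W^2\geq\min(3m-3,\,2m+\gamma-1)$. If $\dim W^2<3m-3$, then $L$ is non-special,
$e\geq2$, and $m+\gamma-1\leq d\leq2m-4$.
\end{lem}

\begin{proof}
Castelnuovo's lemma \cite[III.2]{ACGH} gives $\dim W^2\geq m+\min(d,2m-3)$. If $\dim W^2<3m-3$, then
$d\leq2m-4$. So $L$ is non-special by Clifford's theorem, and $d=h^0(L)+\gamma-1\geq m+\gamma-1$.
Finally $e\neq1$, since $K-B$ is special.
\end{proof}

If $\sigma$ is a holomorphic involution of $M$ with quotient of genus $\gamma$, we write $H^\pm$ and
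$R^\pm$ for its eigenspaces in $H^0(K)$ and $H^0(2K)$. Their dimensions are
\[\dim H^+=\gamma,\quad \dim H^-=g-\gamma,\quad \dim R^+=2g-\gamma-1,\quad \dim R^-=g+\gamma-2 .\]

\begin{prop}\label{rank}
\ \par
{\rm (a)} If $M$ is not exceptional, $(H^0(K),H^0(2K))$ has type $3$.

{\rm (b)} If $M$ is hyperelliptic, $(H^0(K),R^+)$ has type $2$.

{\rm (c)} If $M$ is exceptional with $\gamma\geq1$, then $(H^-,R^+)$ has type $3$.

\noindent In each case $H$ has no base point.
\end{prop}

\begin{proof}
(a) Let $\mu\in Z_r$, $W=W_\mu$ and $m=\dim W=g-r$. By \eqref{tangent}, the $\mu$ with
$\dim W^2\geq3m-3$ depend on at most $3r$ parameters. This covers $m\leq2$. For the remaining $\mu$,
the second part of Lemma~\ref{cast} applies. A complex variety is not a countable union of
constructible subsets of smaller dimension, so we may fix any discrete invariants.

\emph{The case $e\geq3$.} Fix $e,d,\gamma$ and $\ell=h^0(B)$. A general pencil $P\subset W$ has
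base divisor $B$ and comes from a pencil $P'\subset H^0(L)$. We count the pairs $(P,\mu)$.

Up to isomorphisms of $\Gamma$, there are countably many $\pi$ if $\gamma\geq1$. If $\gamma=0$, the
tangent space at $\pi$ to the space of maps is $H^0(\pi^*\mathcal O(2))$. This bundle is special
because $d\geq2$, so it has at most $e+1$ independent sections. In both cases $\pi$ depends on at
most $e-2$ parameters. Since $L$ is non-special, $(L,P')$ depends on $\gamma+2(d-\gamma-1)$
parameters. The divisor $B\in|K-\pi^*L|$ depends on $\ell-1$. These data determine $P$. By the
base-point-free pencil trick, $\dim PH=2g-\ell$. As $\mu$ annihilates $PH$, it then lies in a space
of dimension $g-3+\ell$.

For given $\mu$, the pencil $P$ moves in a family of dimension $2(m-2)$. Clifford's theorem for $B$
gives $2\ell\leq2g-ed$. Hence the number of parameters for $\mu$ is at most
\[e+2d-\gamma+2\ell+g-2m-4\leq 3g-2m-2-\gamma-(e-2)(d-1)\leq3g-3m=3r,\]
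where we used $e\geq3$ and $d\geq m-1$.

\emph{The case $e=2$.} Fix the involution $\sigma$ of $\pi$. The trace of $s_B$ lies in
$H^0(K_\Gamma-L)=0$, so every element of $W$ has trace zero. That is, $W\subset H^-$. Write
$\mu=\mu^++\mu^-$ with $\mu^\pm\in(R^\pm)^*$. Let $W_1\supset W$ be the radical of $\mu^+$ on $H^-$,
and fix $m_1=\dim W_1$. Ratios of elements of $W_1$ are $\sigma$-invariant, so $W_1$ defines the same
covering $\pi$ as $W$. Since $m_1\geq m\geq\gamma+3$, Lemma~\ref{cast} gives
$\dim W_1^2\geq2m_1+\gamma-1$. By \eqref{tangent} for $(H^-,R^+)$, the functional $\mu^+$ depends on
at most $2(g-\gamma-m_1)$ parameters.

Now fix $\mu^+$. Then $\mu^-$ defines a pairing $W_1\times H^+\to\C$ with left radical $W$, and so
of rank $m_1-m\leq\gamma$. If $m_1-m<\gamma$, there is some $u\neq0$ in the right radical. Tangent
vectors to the set of such $\mu^-$ annihilate the $m$-dimensional space $Wu$. The total number of
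parameters is then at most
\[2(g-\gamma-m_1)+(g+\gamma-2-m)\leq3r .\]
If $m_1-m=\gamma$, then $m\leq g-2\gamma$, and the total is at most
\[2(g-2\gamma-m)+(g+\gamma-2)=3r+m-3\gamma-2\leq3r+g-5\gamma-2 .\]
This is at most $3r$ because $M$ is not exceptional.

(b), (c) Let $\pi:M\to\Gamma$ be the double cover. Then $K=\pi^*L_0$ and $H^-=\pi^*H^0(L_0)$, where
$\deg L_0=g-1\geq2\gamma$. So $H^-$ has no base point. Also $\rho=2h+\gamma-1$, which is at most
$3h-3$. Put $m=h-r$. Since $\dim W_\mu^2\geq2m-1$ always holds, \eqref{tangent} gives
$\dim Z_r\leq2r+\gamma$. This proves (b), and it proves (c) for $r\geq\gamma$.

If $r<\gamma$, then $2(m-1)\geq2(g-2\gamma)>\deg L_0$. A non-degenerate curve in $\C P^{m-1}$ has
degree at least $m-1$, so $W_\mu$ maps $\Gamma$ birationally. As $m\geq\gamma+2$, Lemma~\ref{cast}
gives $\dim W_\mu^2\geq2m+\gamma-1$. Thus $\dim Z_r\leq2r$.
\end{proof}

\begin{rem}
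Statement {\rm (a)} fails for every exceptional $M$: all elements of $(R^-)^*$ have rank at most
$2\gamma$, while $\dim R^->6\gamma$.
\end{rem}

\subsection{Dimension and irreducibility}

Let $(H,R)$ have type $s$. For $m\geq0$ put
\[X_m=\{\omega\in H^m\mid \omega_1^2+\dots+\omega_m^2=0\},\qquad
\varepsilon_m=\dim X_m-(mh-\rho)\geq0 .\]
Given $n$, we always write $N=n(n+1)/2$ and $t=\max(n-h,0)$, so that $D(h,n)=N-t^2$.

\begin{lem}\label{dim}
\ \par
{\rm (i)} $\varepsilon_m=0$ for $m\geq2s$.

{\rm (ii)} $c_n(m)+2\varepsilon_m\leq2c_h(s)+t^2$ for $m\leq2s$ and every $n$.

{\rm (iii)} A general $\alpha\in H^s$ satisfies $\sum\alpha_iH=R$, and $X_n$ is irreducible for $n>2s$.
\end{lem}

\begin{proof}
After a linear change of variables, the equation of $X_{2k+j}$ reads
\[\alpha_1\beta_1+\dots+\alpha_k\beta_k=\zeta_1^2+\dots+\zeta_j^2 .\]
Let $T_c\subset H^k$ be the set where $\alpha H=\sum\alpha_iH$ has codimension $c$ in $R$. The part
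of $X_{2k}$ over $T_c$ has dimension $\dim T_c+kh-\rho+c$. We compute the dimension of
$\{(\alpha,\mu)\mid\alpha_1,\dots,\alpha_k\in W_\mu\}$ through its two projections, as for the
geometric rank of a tensor \cite{KMZ}. This gives
\begin{equation}\label{even}
\varepsilon_{2k}=\max_c\,(\dim T_c+c)-kh=\max_r\,(\dim Z_r-kr).
\end{equation}

Next cut $T_c$ into constructible pieces $T$ on which $y=\dim\{\zeta\in H\mid\zeta^2\in\alpha H\}$ is
constant, and put $a=\dim T+c-kh$. The dimensions of the parts of $X_{2k}$, $X_{2k+1}$, $X_{2k+2}$ over
$T$ exceed the expected values by $a$, by $a+y-h$, and by at least $a+2(y-h)$. Hence
\begin{equation}\label{odd}
2\varepsilon_{2k+1}\leq\varepsilon_{2k}+\varepsilon_{2k+2}.
\end{equation}
Now (i) follows from \eqref{even} and \eqref{odd}.

For (ii), we claim that $\varepsilon_{2k}\leq c_h(s)-c_h(k)$ for $0\leq k\leq s$. This is clear for
$k=0$ and $k=s$. Otherwise $k\in\{1,2\}$. The terms of \eqref{even} with $r=h$, $r=h-1$ and
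$r\leq h-2$ are at most
\[c_h(s)-kh,\qquad c_h(s)-1-k(h-1),\qquad (s-k)(h-2),\]
and each of these is at most $c_h(s)-c_h(k)$. Now put $j=\lfloor m/2\rfloor$ and $k=\lceil m/2\rceil$.
The claim and \eqref{odd} give
\[c_n(m)+2\varepsilon_m-2c_h(s)\leq c_n(m)-c_h(j)-c_h(k)=m(n-h)-jk .\]
The right side is at most $0$ if $n\leq h$. Otherwise it equals $t^2-(t-j)(t-k)$, which is at most
$t^2$ since no integer lies strictly between $j$ and $k$.

For (iii), take $k=s$. By \eqref{even}, $T_c$ has codimension at least $c$, so $T_0$ is open and dense.
The part of $X_n$ over $T_0$ is an affine bundle over $T_0\times H^{n-2s}$, and so is irreducible. If
$\alpha\in T_c$ with $c\geq1$, then $\sum\zeta_l^2\in\alpha H$ is a non-trivial condition on $\zeta$,
because squares span $R$. The part over $T_c$ therefore has dimension less than $nh-\rho$. Every
component of $X_n$ has dimension at least $nh-\rho$, so there is no other component.
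\end{proof}

We also need the complexification of the real vector space $H$. This is $E=H\oplus\overline H$, into
which $H$ is embedded by $\alpha\mapsto(\alpha,\bar\alpha)$. Multiplication extends componentwise to
a complex bilinear map $E\times E\to R\oplus\overline R$. For $x\in E^n$ and a complex symmetric
$n\times n$ matrix $Q$, put
\[\Phi_x(Q)=\sum_{a,b}Q_{ab}\,x_ax_b\in R\oplus\overline R .\]
We call $Q$ a \emph{relation} of $x$ if $\Phi_x(Q)=0$. The identity matrix $I$ is a relation of $x$
exactly when $x\in X_n\times\overline{X}_n$. Let $\mathcal K_m$ be the set of pairs $(x,Q)$ in which
$Q$ is a relation of rank $m$. The group $GL_n(\C)$ acts on $\mathcal K_m$, transitively on the
matrices $Q$. The fibre over $I_m\oplus0$ is $X_m\times\overline{X}_m\times E^{n-m}$, so
\begin{equation}\label{Km}
\dim\mathcal K_m=2nh-2\rho+c_n(m)+2\varepsilon_m .
\end{equation}

\section{A conformal obstruction in flat tori of small dimension}

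We now prove Main Theorem~1. In 3.1 we show that general cohomology classes on a fixed surface carry
no relation of the kind that a flat metric provides. In 3.2 we pass to integral classes by a
monodromy argument of Noether--Lefschetz type. Monodromy preserves cup products, so 3.1 must be
proved for each rank of the cup product separately. Rank zero corresponds to surfaces homologous to
$0$ in the torus.

\subsection{Admissible relations}

Suppose that $(H,R)$ is as in Proposition~\ref{rank}\,(a) or (b). Then $h=g$, $\rho=c_h(s)$ and
$E=H^1(M,\C)$. For $x\in E^n$ with $x_a=(\alpha_a,\eta_a)$, put
\[G_{ab}=i\int_M\alpha_a\wedge\eta_b,\qquad \Omega(x)=G-G^T,\qquad S(x)=G+G^T .\]
Up to a constant, $\Omega(x)$ is the matrix of cup products of the $x_a$. If the $x_a$ are real and
independent, then $S(x)$ is real and positive definite.

We call a relation $Q$ of $x$ \emph{admissible} if the eigenvalues of $QS(x)$ satisfy
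$\lambda_i+\lambda_j\neq0$ for all $i\leq j$. This condition is the non-vanishing of a polynomial. It
is invariant under $GL_n(\C)$, and it implies that $Q$ is invertible. A positive definite relation
of independent real classes is admissible.

By Witt's theorem, an orbit $\mathcal O$ of $Sp(E)\times GL_n(\C)$ on linearly independent tuples
consists of all independent $x$ for which $\Omega(x)$ has a given rank.

\begin{lem}\label{orbit}
Let $1\leq n<2g$ and $D(g,n)\leq2\rho$. In each such orbit $\mathcal O$, the tuples that have an
admissible relation are not Zariski dense.
\end{lem}

\begin{proof}
We have $N+2\varepsilon_n\leq2\rho+t^2$. For $n\geq2s$ this follows from the hypothesis and
Lemma~\ref{dim}\,(i), and for $n<2s$ it is Lemma~\ref{dim}\,(ii) with $m=n$. So
$\dim\mathcal K_n\leq2ng+t^2$ by \eqref{Km}.

Let $\mathcal G\subset\mathcal K_n$ consist of the admissible pairs with $x\in\mathcal O$. We claim that
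\begin{equation}\label{G}
\dim\mathcal G\leq\dim\mathcal K_n-\operatorname{codim}_{E^n}\mathcal O\leq\dim\mathcal O+t^2 .
\end{equation}
By equivariance it is enough to look at the fibre $Q=I$. Let $x=(\alpha,\eta)$ belong to it. For a
complex skew matrix $\xi$, the map $(\alpha,\eta)\mapsto(e^\xi\alpha,e^{-\xi}\eta)$ preserves
$X_n\times\overline X_n$ and sends $G$ to $e^\xi Ge^\xi$. So the derivative of $\Omega$ in the
direction $\xi$ is $\xi S+S\xi$. By admissibility, this is an automorphism of the space of skew
matrices. Let $F$ be the level set of $\Omega$ through $x$. It follows that $F$ is smooth at $x$, and
that the map
\[\mathfrak{so}_n(\C)\times F\to E^n,\qquad(\xi,\alpha',\eta')\mapsto(e^\xi\alpha',e^{-\xi}\eta'),\]
is biholomorphic near $(0,x)$. Therefore $F\cap(X_n\times\overline X_n)$ has dimension at most
$2\dim X_n-n(n-1)/2$ at $x$. Since $\Omega$ is a submersion on independent tuples, the codimension of
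$\mathcal O$ is that of the corresponding rank stratum of skew matrices. Letting $\Omega(x)$ range
over this stratum proves \eqref{G}.

The span of an independent tuple $x$ contains a $t$-dimensional subspace of $H$ and one of
$\overline H$. Products between these two subspaces vanish. They give a $t^2$-dimensional space of
relations, all of rank at most $2t<n$. So if $x$ has an admissible relation, its relations form a
space of dimension at least $t^2+1$, in which the admissible ones are open. By \eqref{G}, the image of
$\mathcal G$ in $\mathcal O$ has dimension at most $\dim\mathcal O-1$.
\end{proof}

\subsection{Monodromy}

Call a subset of a complex manifold \emph{thin} if it is covered by countably many zero sets of
non-zero real-analytic functions on connected open sets. A thin set is meagre and has measure zero.

\begin{thm}\label{family}
Let $(M_\tau)_{\tau\in\mathcal B}$ be a holomorphic family of compact Riemann surfaces of genus
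$g\geq2$ over a connected complex manifold, with monodromy Zariski dense in $Sp(2g,\C)$. Put
$\rho=2g-1$ if all $M_\tau$ are hyperelliptic, and $\rho=3g-3$ otherwise. Let $1\leq n<2g$ and
$D(g,n)\leq2\rho$. Then the set of $\tau$ for which $M_\tau$ has a full conformal harmonic map into
some flat $n$-torus is thin.
\end{thm}

\begin{proof}
We work on the universal cover $\widetilde{\mathcal B}$, where the groups $H^1(M_\tau,\Z)$ are
identified.

Suppose that $M_\tau$ is a double cover of a surface $\Gamma$ of genus $\gamma\geq1$. Then
$U=H^1(\Gamma,\R)$ is a proper symplectic subspace, defined over $\Q$ and invariant under the Hodge
star of $M_\tau$. For fixed $U$ this invariance is an analytic condition on $\tau$. If it held for all
$\tau$, then all monodromy translates of $U$ would be invariant under one Hodge star. By Zariski
density so would all symplectic subspaces of dimension $2\gamma$, which is false. Hyperellipticity is
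also an analytic condition. Hence Lemma~\ref{orbit} applies to $M_\tau$, with the stated $\rho$,
outside a thin set.

Fix independent classes $u_1,\dots,u_n\in H^1(M_\tau,\Z)$. Let $\mathcal B_u$ be the set of $\tau$ at
which $u$ has an admissible relation. A full conformal harmonic map into $\R^n/\Lambda$ gives such a
$u$, by pulling back a basis of $H^1(\R^n/\Lambda,\Z)$. The Gram matrix of the dual basis of $\Lambda$
is then a positive definite relation. So it is enough to show that each $\mathcal B_u$ is thin.

On a coordinate ball, $\Phi_u$ and $S(u)$ are matrices depending real-analytically on $\tau$. Choose a
minor of $\Phi_u$ of the largest size that does not vanish identically. Cramer's rule gives analytic
relations $Q_j(\tau)$ that span $\ker\Phi_u$ wherever this minor is non-zero. Admissibility of
$\sum y_jQ_j(\tau)$ is the non-vanishing of a polynomial in the $y_j$ with analytic coefficients.
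Therefore either $\mathcal B_u$ or its complement is thin in the ball. By connectedness, the same
alternative holds on all of $\widetilde{\mathcal B}$.

Suppose that the complement is thin. Then there is a $\tau$ to which Lemma~\ref{orbit} applies and
whose translates under $\pi_1(\mathcal B)$ all lie in $\mathcal B_u$. On $M_\tau$, every monodromy
translate of $u$ has an admissible relation, and so does every $GL_n(\C)$-translate of these. Such
tuples are Zariski dense in the orbit $\mathcal O$ of $u$. This contradicts Lemma~\ref{orbit}.
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
The variety $\mathcal M_{g,d}$ is irreducible \cite[Ch.~XXI]{ACG} and contains the hyperelliptic
locus, properly if $d,g\geq3$. Take the normalization of a component of its preimage in the moduli
space with level $3$ structure. It carries a family of curves, and it contains a subvariety that
maps finitely onto the hyperelliptic locus. The hyperelliptic monodromy has finite index in
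$Sp(2g,\Z)$ by A'Campo \cite{AC}, so the monodromy of this family is Zariski dense. It is unchanged on
the smooth locus, whose fundamental group surjects onto that of the normal variety. Now apply
Theorem~\ref{family}, noting that a non-constant conformal harmonic map is full in a translate of some
subtorus.
\end{proof}

\section{Minimal embeddings of an arbitrary Riemann surface}

The proof of Main Theorems~2 and~3 has four steps. In 4.1 we find solutions of \eqref{W2} whose
products span $R$ over the reals. In 4.2 we perturb them to satisfy \eqref{W3}. In 4.3 we remove
self-intersections, and in 4.4 we treat stability. Throughout, $(H,R)$ is one of the pairs (a), (b),
(c) of Proposition~\ref{rank}, and $s$ is its type.

\subsection{Construction}

We call $v\in H^n$ \emph{regular} if the $v_a$ are linearly independent over $\R$, have no common
zero, and have products $v_av_b$ that span $R$ over $\R$. This is an open condition.

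\begin{prop}\label{regular}
Let $n\leq2h$ and $D(h,n)>2c_h(s)$. Then $n>2s$, and regular tuples are dense in $X_n$.
\end{prop}

\begin{proof}
\emph{Step 1: numerical facts.} Since $D(h,n)\leq h(h+1)$, we have $h>s$. We claim that
\begin{equation}\label{num}
c_n(k)\geq2sk\ \text{ for }1\leq k\leq\min(n,h-1),\qquad c_n(\min(n,h))>2\rho .
\end{equation}
As $c_n(k)/k=n-(k-1)/2$ decreases, only the largest $k$ has to be checked. If $n<h$, both claims and
$n>2s$ follow from $N>2c_h(s)\geq2sn$. If $n\geq h$, then
\[c_n(h)=N-\frac{t(t+1)}2\geq D(h,n),\qquad c_n(h-1)=N-\frac{(t+1)(t+2)}2\geq D(h,n)-2 .\]
This gives the second claim, and $c_n(h-1)\geq2c_h(s)-1$. For $s=2$ the latter exceeds $4(h-1)$. For
$s=3$, both $c_n(h-1)$ and $6(h-1)$ are integer multiples of $(h-1)/2>1$, so $c_n(h-1)\geq6(h-1)$. In
particular $n\geq2s+(h-2)/2>2s$.

\emph{Step 2: $\Phi_x$ is surjective for general $x\in E^n$.} Consider a symmetric form of rank
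$q\geq1$ on $E$. Consider the tuples $x$ on whose span it vanishes, and whose span has dimension $j$
modulo the radical. The isotropic $j$-planes in $\C^q$ form a family of dimension $j(q-j)-j(j+1)/2$, so
these tuples have codimension
\[(n-j)(q-j)+\frac{j(j+1)}2 .\]
This decreases in $j$ on the range $j\leq\min(n,q/2)$. Its minimum is $c_n(\min(k,n))$, where
$k=\lceil q/2\rceil$.

If $\Phi_x$ is not surjective, some non-zero $(\mu,\bar\mu')\in Z_r\times\overline Z_{r'}$ annihilates
all $x_ax_b$. The corresponding form on $E$ has rank $q=r+r'\geq1$. Since $k\leq h$, \eqref{num} gives
\[\dim(Z_r\times\overline Z_{r'})\leq\min(2sk,2\rho)\leq c_n(\min(k,n)).\]
Proportional functionals impose the same condition on $x$. So these $x$ have codimension at least one.

\emph{Step 3: an invertible relation.} The independent $x$ with $\Phi_x$ surjective form a dense open
set. Their relations form a vector bundle over it, with total space of dimension $2nh+N-2\rho$. For
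$m<n$ we have $c_n(m)+2\varepsilon_m<N$. This follows from Lemma~\ref{dim}\,(i) if $m\geq2s$, and from
Lemma~\ref{dim}\,(ii) and the hypothesis if $m<2s$. By \eqref{Km}, the sets $\mathcal K_m$ with $m<n$
do not cover the bundle. So some such $x$ has an invertible relation. Using $GL_n(\C)$ we may assume
that this relation is $I$, that is, $x\in X_n\times\overline X_n$.

\emph{Step 4: real points.} Choose a maximal minor of $\Phi_x$ and a maximal minor of $x$ that are
non-zero at this point. Their product is a polynomial that does not vanish identically on
$X_n\times\overline X_n$. By Lemma~\ref{dim}\,(iii), the smooth locus $X$ of $X_n$ is connected and
dense. The set $\{(\omega,\bar\omega)\}$ is a totally real submanifold of $X\times\overline X$ of
maximal dimension, so the polynomial vanishes on no open part of it. Now
$\Phi_{(\omega,\bar\omega)}$ is the complexification of the real linear map
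$Q\mapsto\sum Q_{ab}\omega_a\omega_b$. Hence, on a dense open subset of $X_n$, the $\omega_a$ are
independent over $\R$ and their products span $R$ over $\R$.

Finally, having a common zero is a Zariski closed condition. It fails at the point
$(\alpha_1,i\alpha_1,\alpha_2,i\alpha_2,0,\dots,0)$ of $X_n$ for general $\alpha_1,\alpha_2\in H$.
\end{proof}

\subsection{Periods}

Let $H_\Z\subset H$ consist of the differentials whose periods have integral real parts. It is a
lattice in $H$, since taking real parts identifies $H$ with $H^1(M,\R)$ or with an eigenspace of
$\sigma$ on it. As in \cite{P,AP} we use rational approximation, but we compensate by changing the flat
metric, and $M$ stays fixed.

\begin{lem}\label{period}
Let $\omega\in X_n$ be regular, and let $\mathcal U$ be a neighbourhood of $\omega$. There are
non-empty open cones $C_1,\dots,C_n\subset H$ with the following property. For any
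$u_a\in C_a\cap H_\Z$, the map
\[f_u:M\to\R^n/\Z^n,\qquad f_u(p)=\Re\int_{p_0}^p(u_1,\dots,u_n)^T,\]
is a full conformal minimal immersion for some flat metric, with Weierstrass data in $\mathcal U$.
Moreover $u$ is regular.
\end{lem}

\begin{proof}
For $v\in H^n$ near $\omega$, the map $Q\mapsto\sum Q_{ab}v_av_b$ from real symmetric matrices to $R$ is
surjective. So its kernel varies continuously and contains an element $Q(v)$ that tends to $I$ as
$v\to\omega$. Choose small balls around the $\omega_a$. We may assume that on their product $v$ is
regular, $Q(v)$ is positive definite, and $Q(v)^{1/2}v\in\mathcal U$. Let $C_a$ be the cones generated
by these balls.

Given $u$, choose $\lambda_a>0$ such that $v_a=\lambda_au_a$ lies in the $a$-th ball. Then
$Q(v)^{1/2}v$ satisfies \eqref{W1}, \eqref{W2} and \eqref{W3} with
$\Lambda=Q(v)^{1/2}\operatorname{diag}(\lambda_a)\Z^n$. The resulting immersion is $f_u$ followed by a
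linear isomorphism of tori. It is full because the $u_a$ are independent.
\end{proof}

\subsection{Embeddedness}

Here $g\geq4$ and $n\geq\nu(g)$, so $n\geq7$. Since $u$ ranges over a countable set, general position
does not by itself make $f_u$ injective. The difficulty comes from torsion points, which we control by
the Manin--Mumford theorem on the difference surface of $M$; compare \cite{BP}.

Let $A=\operatorname{Hom}(H_\Z,\R/\Z)$. This is $\Jac(M)$ in cases (a) and (b), and the abelian variety
$\Jac(M)/\pi^*\Jac(\Gamma)$ in case (c). Its character group is $H_\Z$. Define a holomorphic map
\[\delta:M\times M\to A,\qquad \delta(p,q)(u)=\Re\int_q^pu \mod\Z .\]
Its image $Y$ is an irreducible surface that contains $0$ and generates $A$. Let $\mathcal T$ be the set
of non-zero torsion points of $Y$, taken up to sign, and let $o(x)$ be the order of $x$.

\begin{lem}\label{torsion}
We have $\delta(p,q)\neq0$ for $p\neq q$, and $\theta:=\sum_{x\in\mathcal T}o(x)^{-n}<1$.
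\end{lem}

\begin{proof}
Let $\psi$ be a morphism from a smooth projective surface to $\Jac(M)$ with two-dimensional image. Then
$(m\psi)^{-1}(0)$ has at most $m^4(\psi^*\Theta)^2$ connected components, where $\Theta$ is the theta
divisor. Indeed, these components are the points over $0$ in the Stein factorization of $m\psi$, which
is a surface finite over $\Jac(M)$. The translates of $\Theta$ through $0$ have no other common point.
So two general ones pull back to Cartier divisors through all these points, with no common component,
and their intersection number is $m^4(\psi^*\Theta)^2$.

For the difference map $(p,q)\mapsto[p-q]$, the pull-back of $\Theta$ is numerically
$(g-1)(F_1+F_2)+\Delta$. Here $F_1,F_2$ are the two fibre classes and $\Delta$ is the diagonal. Its
square is $2g(g-1)$. Let $n_m$ be the number of points of order $m$ in $Y$. In cases (a) and (b) we
obtain $n_m\leq2g(g-1)m^4$, and the first assertion is Abel's theorem.

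In case (a), $M$ is not hyperelliptic, so $n_2=0$.

In the other cases we use the Castelnuovo--Severi inequality: a meromorphic function of degree at most
$g-2\gamma$ is $\sigma$-invariant. In case (b), if $m(p-q)\sim0$ with $p\neq q$ and $m\leq4$, it follows
that $p$ and $q$ are Weierstrass points. So $n_3=n_4=0$ and $n_2\leq(g+1)(2g+1)$.

In case (c), put $\psi(p,q)=[p-q-\sigma p+\sigma q]\in\Jac(M)$. This is $\delta$ followed by the isogeny
that $1-\sigma$ induces from $A$ onto its image in $\Jac(M)$. Suppose that $m\delta(p,q)=0$ with
$p\neq q$ and $m\leq3$. Then $m(p-q-\sigma p+\sigma q)$ is the divisor of a function of degree at most
$6\leq g-2\gamma$. This divisor is both invariant and anti-invariant, so it is zero. Hence $p$ and $q$
are among the $2g+2-4\gamma\geq3$ fixed points of $\sigma$.

For two distinct fixed points, $\delta(p,q)$ has order exactly $2$. To see this, join $\pi(p)$ to
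$\pi(q)$ and to a third branch point by arcs that meet only at $\pi(p)$ and avoid the other branch
points. Their preimages are closed curves $c,c'$ that are reversed by $\sigma$ and have intersection
number $\pm1$. For $u\in H^-$ we have $\int_cu=\pm2\int_q^pu$, so $2\delta(p,q)=0$. The element of $H_\Z$
dual to $c'$ takes the value $1/2$ at $\delta(p,q)$. This proves the first assertion, and gives
$n_2\leq(g-1)(2g-3)$ and $n_3=0$.

To bound the other $n_m$, note that $\delta$ and $\psi$ factor through the double cover
$(p,q)\mapsto p+\sigma q$ of the symmetric square of $M$. As translation-invariant forms,
$0\leq(1-\sigma)^*\Theta\leq4\Theta$. So $(\psi^*\Theta)^2\leq\frac12\cdot16\cdot2g(g-1)$ on the
symmetric square. Since $\delta$ is locally constant on $(m\psi)^{-1}(0)$, we get
$n_m\leq16g(g-1)m^4$.

Now $\theta=n_22^{-n}+\frac12\sum_{m\geq3}n_mm^{-n}$. For $n=7,8,9,10$, the condition $n\geq\nu(g)$ means
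$g\leq4,6,8,10$ respectively. In case (c) we have $g\geq8$, so $n\geq9$. The resulting upper bounds for
$\theta$, with their values at the largest $g$ rounded up, are as follows.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|cccc}
 & \text{bound for }\theta & n=7&8&9&10\\ \hline
\text{(a)}& g(g-1)\sum_{m\geq3}m^{4-n} & .93&.60&.32&.16\\
\text{(b)}& \frac{(g+1)(2g+1)}{2^n}+g(g-1)\sum_{m\geq5}m^{4-n} & .65&.47&.34&.24\\
\text{(c)}& \frac{(g-1)(2g-3)}{2^n}+8g(g-1)\sum_{m\geq4}m^{4-n} & & &.88&.40
\end{array}\]
For $n\geq10$, replace $g$ by its upper bound $(n^2+n+10)/12$, which equals $10$ at $n=10$. When $n$
increases by one, each quadratic coefficient grows by a factor less than $2$, and each $m^{-n}$ is at
least halved. So the bounds decrease.
\end{proof}

\begin{lem}\label{inj}
For any non-empty open cones $C_1,\dots,C_n\subset H$, there are $u_a\in C_a\cap H_\Z$ such that $f_u$ is
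injective.
\end{lem}

\begin{proof}
By Lemma~\ref{torsion}, we need characters $u_a$ whose only common zero on $Y$ is $0$. We use two
observations.

First, every congruence class in $H_\Z$ meets every non-empty open cone outside any given finite union of
proper real subspaces.

Second, let $Y'\subset A$ be a compact real-analytic set of positive dimension. Then
$\dim_\R(Y'\cap\ker u)<\dim_\R Y'$ for all $u\in H_\Z$ outside finitely many proper subspaces. Indeed,
$Y'$ is a finite union of connected analytic submanifolds. Choose a non-zero tangent vector to each one
of positive dimension, and require that $du$ annihilate none of these vectors.

By Raynaud's theorem \cite{R}, the Zariski closure of the torsion points of $Y$ is a finite union of
translates of abelian subvarieties. Since $Y$ contains $0$ and generates $A$, and $\dim A\geq3$, these
are points and elliptic curves $E_j$. So $n_m=O(m^2)$, and $\sum_{x\in\mathcal T}o(x)^{2-n}$ converges.
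Put
\[\phi(u_1,u_2)=\sum_{x\in\mathcal T,\ u_1(x)=u_2(x)=0}o(x)^{2-n}.\]
Choose a finite set $\mathcal T_0\subset\mathcal T$ with $\sum_{x\notin\mathcal T_0}o(x)^{2-n}<1-\theta$.
The contribution of $\mathcal T_0$ to $\phi$ is a periodic function on $H_\Z^2$. Its mean is at most
$\theta$, because the characters vanishing at $x$ form a subgroup of index $o(x)$. So $\phi<1$ on a
whole congruence class. Choose $u_1\in C_1$ and $u_2\in C_2$ in this class, so that their common zero set
is finite on each $E_j$ and has real dimension at most $2$ on $Y$.

Only finitely many $x\in\mathcal T$ satisfy $u_1(x)=u_2(x)=0$. Modulo a common multiple of their orders,
the proportion of tuples $(u_3,\dots,u_n)$ that vanish at one of them is at most $\phi(u_1,u_2)<1$. Fix a
congruence class that vanishes at none of them, and make all further choices in this class and in the
cones. Choose $u_3,u_4$ so that $u_1,\dots,u_4$ have finitely many common zeros on $Y$. The characters
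vanishing at a point of infinite order lie in a proper subspace. So we can choose $u_5$ to be non-zero
at every non-torsion point of this finite set. Any choice of $u_6,\dots,u_n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
For $n=2g$ we may use the Abel--Jacobi map. This settles the first assertion for $g\leq3$ and the second
for $g=2$. For $g\geq3$, the second assertion follows from Proposition~\ref{regular} with $s=2$ and
Lemma~\ref{period}.

Let $g\geq4$ and $\nu(g)\leq n\leq2g$. In cases (a) and (b) we have $h=g$ and
$D(g,n)>6g-6\geq2c_h(s)$. Proposition~\ref{regular} and Lemmas~\ref{period} and~\ref{inj} give the
embedding.

In case (c), put $n_0=\nu(g)$. Here $g\geq8$ and $h=g-\gamma\geq7$, and $\nu(h)\leq n_0\leq g+1\leq2h$.
So $D(h,n_0)>6h-6$. The same argument gives a regular $u\in H_\Z^{n_0}$ with a positive definite relation
$Q$, such that $f_u$ is an embedding. If $n>n_0$, extend $u$ to an independent $n$-tuple, using
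differentials in $H^+\cup H^-$ with integral real periods. Their squares lie in $R^+$. By regularity
there is a real symmetric matrix $Q'$ with
\[\sum_{a,b\leq n_0}Q'_{ab}u_au_b=-\sum_{a>n_0}u_a^2 .\]
For small $\epsilon>0$, the matrix $(Q+\epsilon Q')\oplus\epsilon I$ is a positive definite relation of
the extended tuple. The extended map is a full conformal minimal embedding for this flat metric.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Main Theorem 3]
We are in case (a), with $n\geq7$. The dimension and irreducibility are given by Lemma~\ref{dim}. The
density follows from Proposition~\ref{regular} and Lemmas~\ref{period} and~\ref{inj}. It remains to find
a non-empty open subset of $X_n$ that consists of stable, non-holomorphic data. We follow the
perturbation idea of \cite{AM}, starting from a holomorphic curve that need not be periodic.

Any $\omega\in X_n$ satisfying \eqref{W1} defines a minimal immersion locally, up to translation. So its
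normal bundle and second variation are defined on $M$, whether or not \eqref{W3} holds. By
Lemma~\ref{dim}\,(iii), choose $\alpha\in H^3$ with $\sum\alpha_iH=H^0(2K)$. The $\alpha_i$ have no common
zero. Put
\[\omega^0=(\alpha_1,-i\alpha_1,\alpha_2,-i\alpha_2,\alpha_3,-i\alpha_3,0,\dots,0).\]
Locally this is a holomorphic curve in $\C^3\times\{0\}\subset\R^n$. Its normal bundle is
$\mathcal N\oplus\R^{n-6}$, where $\mathcal N=\mathcal O^3/K^{-1}$. The second variation is a positive
multiple of $\int|\bar\partial\,\cdot\,|^2$ on $\mathcal N$ \cite{Si}, plus the Dirichlet integral on
$\R^{n-6}$. The map $H^1(K^{-1})\to H^1(\mathcal O)^3$ is dual to the surjection $H^3\to H^0(2K)$, so it
is injective and $H^0(\mathcal N)=\C^3$. Thus the second variation at $\omega^0$ is non-negative, with
nullity exactly $n$.

For $\omega\in X_n$ near $\omega^0$, the $(n+1)$-st eigenvalue of the Jacobi operator remains positive. The
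normal parts of constant vectors remain $n$ independent Jacobi fields. Hence the first $n$ eigenvalues are
zero, and $\omega$ is stable.

If the immersion is holomorphic for an orthogonal complex structure, then
$\sum\omega_a\otimes\omega_a=0$ in $\operatorname{Sym}^2H$. This does not hold on all of $X_n$. Indeed,
since $g\geq4$, there is a $\zeta\in H$ outside the span of the $\alpha_i$. Write
$\zeta^2=\sum\alpha_i\beta_i$. This equation gives a point of $X_7\times\{0\}\subset X_n$ whose tensor is
non-zero modulo the $\alpha_i$. As $X_n$ is irreducible, the holomorphic data are nowhere dense in it. This
completes the proof.
\end{proof}

\end{document}
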